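\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\bight}{\mathrm{bight}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rH}{\widetilde{H}}

\begin{document}

\title{Clique-free transversals and a conjecture of Szab\'o and Tardos}
\author{Claude}
\date{Autonomous unpublished manuscript}

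\keywords{transversals, clique-free complexes, higher independence complexes, clique ideals, connected ideals, projective dimension}
\subjclass[2020]{05C35, 05D15, 05E45, 13F55}

\begin{abstract}
For $t\ge 2$, let $p(\Delta,K_t)$ be the least $p$ such that every graph of maximum degree at most $\Delta$, with its vertices partitioned into parts of size at least $p$, has a transversal containing no $K_t$. Szab\'o and Tardos gave a lower bound for this number in 2006 and conjectured that their construction is optimal. We prove the conjecture: for all $t\ge 2$ and $\Delta\ge t-1$,
\[
p(\Delta,K_t)\le\left\lceil \frac{t\Delta}{(t-1)^2}\right\rceil,
\]
with equality whenever $t-1$ divides $\Delta$. The proof rests on a sharp vanishing theorem for the homology of the complex of $K_t$-free vertex sets. A weighted form of the argument gives a sharp vanishing theorem for the higher independence complex $\Ind_3(G)$. Together with a new construction, this shows that the part size needed for a transversal whose components have at most two vertices lies between $(25/24-o(1))\Delta$ and $\lceil 5\Delta/4\rceil$; the earlier bounds were $\Delta$ and $\lfloor 3\Delta/2\rfloor$. We also deduce sharp bounds, in characteristic zero, on the projective dimension of clique ideals and $3$-connected ideals.
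\end{abstract}

\maketitle

\section{Introduction}

Many problems in combinatorics ask for one representative from each of several sets, subject to conflicts recorded by a graph. If the vertex set of a graph $G$ is partitioned into parts $V_1,\ldots,V_m$, then a \emph{transversal} is a set with exactly one vertex in each part. The search for conditions that guarantee an independent transversal goes back to Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES}, and such conditions are now standard tools for list colouring, strong colouring and linear arboricity (see, for instance, \cite{Alon,Haxell}). Haxell \cite{Haxell} proved that parts of size $2\Delta$ suffice when $G$ has maximum degree $\Delta$, and Szab\'o and Tardos \cite{ST} showed that this is best possible for every $\Delta$.

An independent set is a set containing no $K_2$, and Szab\'o and Tardos asked what happens for larger cliques. Let $p(\Delta,K_t)$ denote the least $p$ such that every graph of maximum degree at most $\Delta$, partitioned into parts of size at least $p$, has a $K_t$-free transversal. For $\Delta$ divisible by $t-1$, they constructed examples showing that
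\[
p(\Delta,K_t)\ge \frac{t}{t-1}\cdot\frac{\Delta}{t-1},
\]
and they conjectured that these examples are optimal (see \cite{ST} and \cite[Section 1]{LS}). The following was known.
\begin{itemize}
\item Loh and Sudakov \cite{LS} proved that $p(\Delta,K_t)\le 2\lfloor \Delta/(t-1)\rfloor$. For $t=3$ and even $\Delta$, this agrees with the bound $\Delta$ from \cite{ST}, while the conjectured value is $\lceil 3\Delta/4\rceil$.
\item Harris and Srinivasan \cite{HS} showed by partial resampling that parts of size $(1+o(1))\Delta/t$ suffice as $t\to\infty$. This confirms the conjecture asymptotically in $t$, but does not give the constant for any fixed $t$.
\item If each vertex has only $o(\Delta)$ neighbours in any one part, then parts of size $(1+o(1))\Delta/(t-1)$ suffice \cite{LS} (see also \cite{GS}). This hypothesis excludes the examples of \cite{ST}.
\end{itemize}
To our knowledge, the conjecture was open for every $t\ge 3$. Our main result settles it for all $t$.

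\begin{customthm}{\ref{main}}
Let $t\ge 2$ and $\Delta\ge t-1$. Then
\[
\left\lceil \frac{1}{t-1}\left\lfloor\frac{t\Delta}{t-1}\right\rfloor\right\rceil\le p(\Delta,K_t)\le \left\lceil \frac{t\Delta}{(t-1)^2}\right\rceil .
\]
In particular, $p(\Delta,K_t)=\lceil t\Delta/(t-1)^2\rceil$ whenever $t-1$ divides $\Delta$.
\end{customthm}

\noindent The two bounds coincide outside $t-2$ residue classes of $\Delta$ modulo $(t-1)^2$, and they differ by one in those classes (Remark~\ref{rounding}). The upper bound comes from a statement about the simplicial complex $\CF_t(G)$ of all $K_t$-free vertex sets of $G$.

\begin{customthm}{\ref{clique homology}}
Let $t\ge 2$ and $k\ge 1$, and let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$. If $\rH_{k-1}(\CF_t(G);\RR)\ne 0$, then $(t-1)^2n\le tk\Delta$.
\end{customthm}

The Stanley--Reisner ideal of $\CF_t(G)$ is the $t$-clique ideal of $G$ \cite{Moradi}, so this theorem also bounds a projective dimension (Corollary~\ref{clique pd}). Das, Roy and Saha \cite{DRS} computed the projective dimension of a related ideal, the $t$-connected ideal of a chordal graph. They sort the generators through a simplicial vertex into groups, each resolved by the Koszul complex on a set of neighbours, and they use simpliciality to control the overlaps \cite[Lemmas 3.2 and 3.4]{DRS}. A general graph has no simplicial vertex, so their induction is not available. However, if a set contains a $t$-clique $Q$, then only vertices of $Q$ can be deleted to make it $K_t$-free, and every vertex of $Q$ is simplicial in $Q$. We use the Koszul complexes of all neighbourhoods at once, average over the vertices of $Q$, and apply the Cauchy--Schwarz inequality. Estimating a harmonic chain by local sums of squares is Garland's method \cite{Garland}. It was applied to independence complexes, which is the case $t=2$, by Aharoni, Berger and Meshulam \cite{ABM}, and to complexes with larger missing faces by Lew \cite{Lew}.

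The method also applies to the complexes studied in \cite{DRS}. Let $p(\Delta,r)$ be the least part size that guarantees, in graphs of maximum degree at most $\Delta$, a transversal whose components have at most $r$ vertices. The problem of determining it comes from Haxell, Szab\'o and Tardos \cite{HST} and was taken up again in \cite{ST}. The general bounds known to us are
\[
\Delta\le p(\Delta,r)\le \Delta+\lfloor \Delta/r\rfloor,
\]
and $p(2,2)=2$ \cite{HST}. We do not determine $p(\Delta,2)$, but we show that for every $\Delta\ge 6$ it equals neither of these bounds.

\begin{customthm}{\ref{components}}
For every $\Delta\ge 6$,
\[
\Delta+\left\lceil \frac{\lfloor \Delta/6\rfloor}{4}\right\rceil\le p(\Delta,2)\le \left\lceil\frac{5\Delta}{4}\right\rceil.
\]
\end{customthm}

\noindent In contrast, the projective dimension formula of \cite{DRS} implies that, for chordal graphs, the threshold is exactly $\Delta$ for all $\Delta,r\ge 2$ (Theorem~\ref{chordal}).

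Section~\ref{prel} fixes notation and states the results that we quote. Section~\ref{sec clique} proves the conjecture of Szab\'o and Tardos. Section~\ref{sec comp} treats higher independence complexes and transversals with small components, and Section~\ref{sec remarks} lists some questions that remain.

\section{Preliminaries}\label{prel}

This section collects the definitions and the known results on which the proofs depend.

\subsection{Graphs, complexes and ideals:}
All graphs are finite and simple. For a vertex $v$ of a graph $G$, the set of its neighbours is $N(v)$; thus $v\notin N(v)$. For $A\subseteq V(G)$, we write $G[A]$ for the induced subgraph, $e(A)$ for its number of edges, and $d_A(v)=|N(v)\cap A|$. We abbreviate $A\setminus\{v\}$ and $A\cup\{v\}$ to $A\setminus v$ and $A\cup v$. For $t\ge 2$, we consider two simplicial complexes on $V(G)$.
\begin{enumerate}
\item The \emph{clique-free complex} $\CF_t(G)$ consists of the sets $A$ such that $G[A]$ contains no $K_t$.
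\item The \emph{$t$-independence complex} $\Ind_t(G)$ consists of the sets $A$ such that all components of $G[A]$ have fewer than $t$ vertices.
\end{enumerate}
For a complex $\Gamma$ on $V$ and $W\subseteq V$, put $\Gamma[W]=\{F\in\Gamma : F\subseteq W\}$. Then $\CF_t(G)[W]=\CF_t(G[W])$ and $\Ind_t(G)[W]=\Ind_t(G[W])$. In all our complexes, every singleton is a face.

Let $R=\K[X_v : v\in V]$, where $\K$ is a field. The \emph{Stanley--Reisner ideal} $I_\Gamma\subseteq R$ is generated by the monomials $\prod_{v\in A}X_v$ with $A\notin\Gamma$. For $\CF_t(G)$ it is the \emph{$t$-clique ideal}, which we denote by $L_t(G)$. For $\Ind_t(G)$ it is the \emph{$t$-connected ideal} $J_t(G)$. We write $\pd$ for projective dimension. The \emph{big height} $\bight(I_\Gamma)$ equals $|V|$ minus the least size of a maximal face of $\Gamma$.

\begin{theorem}[{Hochster \cite{Hochster}}]\label{hochster}
The number $\pd(R/I_\Gamma)$ is the maximum of $|W|-k$ over all $W\subseteq V$ and $k\ge 0$ with $\rH_{k-1}(\Gamma[W];\K)\neq 0$.
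\end{theorem}

\begin{theorem}[{Das--Roy--Saha \cite[Theorem 4.5]{DRS}}]\label{drs}
For a chordal graph $G$ and $t\ge 2$, one has $\pd(R/J_t(G))=\bight(J_t(G))$.
\end{theorem}

\noindent Theorem~\ref{drs} is used only in the proof of Theorem~\ref{chordal}.

\subsection{From homology to transversals:}
We need Meshulam's homological version \cite{Mes01,Mes03} of the topological Hall theorem of Aharoni and Haxell \cite{AH}.

\begin{theorem}\label{hall}
Let $\Gamma$ be a simplicial complex on $V_1\sqcup\cdots\sqcup V_m$. Suppose that for every nonempty $I\subseteq\{1,\ldots,m\}$,
\[
\rH_j\Big(\Gamma\Big[\bigcup_{i\in I}V_i\Big];\RR\Big)=0\qquad\text{for } -1\le j\le |I|-2.
\]
Then some transversal of $V_1,\ldots,V_m$ is a face of $\Gamma$.
\end{theorem}

\begin{lemma}\label{transfer}
Let $\Gamma$ be a complex on a set $V$ of $n$ vertices, and let $c\ge 1$ be real. Suppose that $|W|\le ck$ whenever $W\subseteq V$, $k\ge 1$ and $\rH_{k-1}(\Gamma[W];\RR)\ne0$. Then
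\begin{enumerate}
\item[(i)] every partition of $V$ into parts of size at least $c$ has a transversal in $\Gamma$;
\item[(ii)] $\pd(R/I_\Gamma)\le n-n/c$ if $\K$ has characteristic zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\rH_{-1}(\Gamma[W];\RR)=0$ for $W\ne\emptyset$. A union $W$ of $s$ parts satisfies $|W|\ge cs>ck$ for all $k\le s-1$, so (i) follows from Theorem~\ref{hall}. For (ii), homology over $\K$ vanishes exactly when real homology does. Hence each pair $(W,k)$ in Theorem~\ref{hochster} satisfies $|W|-k\le |W|(1-1/c)\le n(1-1/c)$.
\end{proof}

\subsection{Harmonic chains:}
Fix a linear order on $V$ and an integer $k\ge1$. In the sums below, $\rho$, $F$ and $\sigma$ range over \emph{all} subsets of $V$ of sizes $k-1$, $k$ and $k+1$, respectively, whether or not they are faces. Sums over $a\ne b$ range over ordered pairs.

For $b\in A\subseteq V$, put $\sgn(b,A)=(-1)^{|\{u\in A\,:\,u<b\}|}$. For a real function $z$ on the $k$-subsets of $V$, define
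\[
z_\sigma(b)=\sgn(b,\sigma)\,z(\sigma\setminus b)\quad(b\in\sigma),\qquad
z^\rho(b)=\sgn(b,\rho\cup b)\,z(\rho\cup b)\quad(b\notin\rho).
\]
Thus $z$ is a \emph{cycle} exactly when $\sum_{b\notin\rho}z^\rho(b)=0$ for every $\rho$. The next lemma is a form of Eckmann's discrete Hodge theorem \cite{Eckmann}.

\begin{lemma}\label{hodge}
Suppose that $\rH_{k-1}(\Gamma;\RR)\neq0$, and let $\mu$ be a positive function on the $k$-subsets of $V$. Then there is a real function $\varphi$ on these subsets such that
\begin{enumerate}
\item[(i)] $\varphi(F)=0$ for $F\notin\Gamma$, and $\sum_F\mu(F)\varphi(F)^2=1$;
\item[(ii)] the pointwise product $\mu\varphi$ is a cycle;
\item[(iii)] $\sum_{b\in\sigma}\varphi_\sigma(b)=0$ for every $(k+1)$-set $\sigma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the $(k-1)$-dimensional chains of $\Gamma$ the inner product $\sum_F z(F)z'(F)/\mu(F)$. The boundaries form a proper subspace of the cycles, so some cycle $z$ of norm one is orthogonal to all boundaries. Extend $z$ by zero and put $\varphi=z/\mu$. Then (i) and (ii) hold, and the sum in (iii) is the inner product of $z$ with the boundary of $\sigma$.
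\end{proof}

\section{Clique-Free Complexes and the Szab\'o--Tardos Conjecture}\label{sec clique}

In this section, we bound the degrees in which $\CF_t(G)$ can have homology, and then deduce the conjecture. The first lemma is a weighted form of a familiar identity: in the Koszul complex on a set $N$, the differential $\partial$ and its adjoint satisfy $\partial\partial^*+\partial^*\partial=|N|$.

\begin{lemma}\label{koszul}
Let $z$ be a real function on the $k$-subsets of $V$, let $w$ be a nonnegative function on the $(k-1)$-subsets, and let $N\subseteq V$. Then
\[
\sum_\sigma\ \sum_{\substack{a,b\in\sigma\cap N\\ a\ne b}} w(\sigma\setminus\{a,b\})\,z_\sigma(a)z_\sigma(b)\ \le\ \sum_F z(F)^2\sum_{b\in F\cap N}w(F\setminus b).
\]
Equality holds if $N=V$ and $z$ is a cycle.
\end{lemma}

\begin{proof}
Let $\sigma=\rho\cup\{a,b\}$ with $a<b$. Then $\sgn(a,\sigma)=\sgn(a,\rho\cup a)$ and $\sgn(b,\sigma)=-\sgn(b,\rho\cup b)$, so $z_\sigma(a)z_\sigma(b)=-z^\rho(a)z^\rho(b)$. The right-hand side minus the left-hand side is therefore
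\[
\sum_\rho w(\rho)\Big(\sum_{b\in N\setminus\rho}z^\rho(b)\Big)^2 .
\]
This is nonnegative, and it vanishes if $N=V$ and $z$ is a cycle.
\end{proof}

The next lemma is the only point at which cliques enter the upper bound.

\begin{lemma}\label{clique local}
Let $Q\subseteq\sigma\subseteq V(G)$, where $Q$ is a clique with $t$ vertices. Let $(x_b)_{b\in\sigma}$ be real numbers with $x_b=0$ for $b\notin Q$. Then
\[
(t-1)^2\Big(\sum_{b\in\sigma}x_b\Big)^2\le t\sum_{v\in\sigma}\Big(\sum_{b\in\sigma\cap N(v)}x_b\Big)^2.
\]
\end{lemma}

\begin{proof}
Every $b\in Q$ has exactly $t-1$ neighbours in $Q$. Hence
\[
(t-1)\sum_{b\in\sigma}x_b=\sum_{v\in Q}\ \sum_{b\in\sigma\cap N(v)}x_b.
\]
Apply the Cauchy--Schwarz inequality to the $t$ terms of the outer sum, and add the nonnegative terms indexed by $v\in\sigma\setminus Q$.
\end{proof}

\begin{theorem}\label{clique homology}
Let $t\ge 2$ and $k\ge 1$, and let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$. If $\rH_{k-1}(\CF_t(G);\RR)\ne 0$, then $(t-1)^2n\le tk\Delta$.
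\end{theorem}

\begin{proof}
Put $V=V(G)$, and take $\varphi$ from Lemma~\ref{hodge} with $\Gamma=\CF_t(G)$ and $\mu=1$. Thus $\varphi$ is a cycle and $\sum_F\varphi(F)^2=1$.

\medskip
\noindent\textbf{Claim 1:} $\displaystyle\sum_\sigma\Big(\sum_{b\in\sigma}\varphi_\sigma(b)\Big)^2=n$.

\medskip
\noindent\textit{Proof of Claim 1.} Expand the squares. Each $k$-set lies in $n-k$ sets $\sigma$, so the diagonal terms add up to $n-k$. The other terms add up to $k$, by the equality case of Lemma~\ref{koszul} with $w=1$ and $N=V$.

\medskip
\noindent\textbf{Claim 2:} $\displaystyle\sum_\sigma\sum_{v\in\sigma}\Big(\sum_{b\in\sigma\cap N(v)}\varphi_\sigma(b)\Big)^2\le k\Delta$.

\medskip
\noindent\textit{Proof of Claim 2.} Fix $v$, and expand the squares indexed by the sets $\sigma\ni v$. Since $v\notin N(v)$, deleting neighbours of $v$ from a set does not affect whether it contains $v$. So the diagonal terms add up to $\sum_{F\ni v}\varphi(F)^2|N(v)\setminus F|$. Now apply Lemma~\ref{koszul} with $N=N(v)$, taking $w(\rho)=1$ if $v\in\rho$ and $w(\rho)=0$ otherwise. It shows that the other terms add up to at most $\sum_{F\ni v}\varphi(F)^2|N(v)\cap F|$. Consequently,
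\[
\sum_{\sigma\ni v}\Big(\sum_{b\in\sigma\cap N(v)}\varphi_\sigma(b)\Big)^2\le |N(v)|\sum_{F\ni v}\varphi(F)^2\le\Delta\sum_{F\ni v}\varphi(F)^2.
\]
Summing over $v$ proves the claim, because each $F$ has $k$ elements.

\medskip
Finally, every $(k+1)$-set $\sigma$ satisfies
\begin{equation}\label{local eq}
(t-1)^2\Big(\sum_{b\in\sigma}\varphi_\sigma(b)\Big)^2\le t\sum_{v\in\sigma}\Big(\sum_{b\in\sigma\cap N(v)}\varphi_\sigma(b)\Big)^2 .
\end{equation}
Indeed, if $\sigma\in\CF_t(G)$, then the left-hand side is zero by Lemma~\ref{hodge}(iii). Otherwise $\sigma$ contains a $t$-clique $Q$. For $b\in\sigma\setminus Q$, the set $\sigma\setminus b$ still contains $Q$, so $\varphi_\sigma(b)=0$ by Lemma~\ref{hodge}(i). Thus Lemma~\ref{clique local} applies. Summing \eqref{local eq} over $\sigma$ and using the two claims, we obtain $(t-1)^2n\le tk\Delta$.
\end{proof}

For the lower bounds we use the construction of Szab\'o and Tardos \cite{ST}, in the form given to it by Haxell and Wdowinski \cite{HW}. We include the short proof. Fix a class $\mathcal P$ of graphs that is closed under taking induced subgraphs. Call a vertex-partitioned graph \emph{bad} if none of its transversals induces a graph in $\mathcal P$. For a positive integer $p$, the \emph{$p$-deficiency} of a partition is the sum of $\max\{p-|U|,0\}$ over its parts $U$.

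\begin{lemma}\label{amplify}
Let $H$ be a bad partitioned graph whose $p$-deficiency is less than $p$. Then some disjoint union of copies of $H$ has a bad partition into parts of size at least $p$.
\end{lemma}

\begin{proof}
Let $\delta<p$ be the $p$-deficiency of $H$. Among the bad partitions of disjoint unions of copies of $H$, choose one of least $p$-deficiency $\delta'$, and call its graph $G$. Suppose that it has a part $U$ with $|U|<p$. Add a new disjoint copy $H'$ of $H$, with its partition. Then dissolve the part $U$ by distributing its vertices among the parts of $H'$, always filling a part of size less than $p$ if there is one.

The new partition is bad. Indeed, a transversal $T$ that avoids $U$ contains a transversal of $H'$. If instead $T$ contains some $u\in U$, then $u$ and the vertices of $T$ in the other parts of $G$ form a transversal of $G$. The new $p$-deficiency is
\[
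\delta'-(p-|U|)+\max\{\delta-|U|,0\}=\delta'-p+\max\{\delta,|U|\}<\delta',
\]
a contradiction.
\end{proof}

We can now prove the conjecture.

\begin{theorem}\label{main}
Let $t\ge 2$ and $\Delta\ge t-1$. Then
\[
\left\lceil \frac{1}{t-1}\left\lfloor\frac{t\Delta}{t-1}\right\rfloor\right\rceil\le p(\Delta,K_t)\le \left\lceil \frac{t\Delta}{(t-1)^2}\right\rceil .
\]
In particular, $p(\Delta,K_t)=\lceil t\Delta/(t-1)^2\rceil$ whenever $t-1$ divides $\Delta$.
\end{theorem}

\begin{proof}
Let $G$ have maximum degree at most $\Delta$. Theorem~\ref{clique homology} applies to every induced subgraph of $G$. Hence $\CF_t(G)$ satisfies the hypothesis of Lemma~\ref{transfer} with $c=t\Delta/(t-1)^2>1$, and part (i) of that lemma gives the upper bound.

For the lower bound, put $n=\lfloor t\Delta/(t-1)\rfloor\ge t$. Let $H$ be the complete $t$-partite graph on $n$ vertices whose class sizes differ by at most one, partitioned into its classes. Its maximum degree is $n-\lfloor n/t\rfloor=\lceil (t-1)n/t\rceil\le\Delta$, and every transversal is a $K_t$. Let $p=\lceil n/(t-1)\rceil-1\ge 1$, so that $(t-1)p<n$. If all classes have size at least $p$, the $p$-deficiency is $0$. Otherwise all classes have size at most $p$, and the $p$-deficiency is $tp-n<p$. In both cases Lemma~\ref{amplify}, applied to the class of $K_t$-free graphs, gives $p(\Delta,K_t)\ge p+1$.
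\end{proof}

\begin{remark}\label{rounding}
Write $t\Delta=a(t-1)^2+s$ with $0\le s<(t-1)^2$. Both bounds equal $a$ if $s=0$, and both equal $a+1$ if $s\ge t-1$. For $1\le s\le t-2$ they are $a$ and $a+1$. For example, $p(\Delta,K_3)=\lceil 3\Delta/4\rceil$ for every $\Delta\ge2$ with $\Delta\not\equiv3\pmod 4$.
\end{remark}

\begin{example}
Theorem~\ref{main} gives $p(8,K_3)=6$, whereas the upper bound of \cite{LS} is $8$. To see directly that parts of size $5$ do not suffice, take four copies $H_0,\ldots,H_3$ of $K_{4,4,4}$. For $i=1,2,3$, distribute the $i$th class of $H_0$ among the three classes of $H_i$, giving each at least one vertex. This produces nine parts of size at least $5$. A transversal with no triangle in $H_1$, $H_2$ or $H_3$ meets all three classes of $H_0$, and so it has a triangle there.
\end{example}

For $t=2$, the following bound is due to Dao, Huneke and Schweig \cite{DHS}, over any field.

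\begin{corollary}\label{clique pd}
Let $\K$ have characteristic zero, and let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge t-1\ge 1$. Then
\[
\pd(R/L_t(G))\le n\left(1-\frac{(t-1)^2}{t\Delta}\right).
\]
If $t-1$ divides $\Delta$, then equality is attained, both here and in Theorem~\ref{clique homology}.
\end{corollary}

\begin{proof}
The inequality follows from Theorem~\ref{clique homology} and Lemma~\ref{transfer}(ii). Now let $G$ be the complete $t$-partite graph with classes of size $\Delta/(t-1)$, so that $n=t\Delta/(t-1)$. The maximal faces of $\CF_t(G)$ are the complements of the $t$ classes, and their nerve is the boundary of a simplex with $t$ vertices. Hence $\rH_{t-2}(\CF_t(G);\K)\neq0$. This gives equality in Theorem~\ref{clique homology} with $k=t-1$, and $\pd(R/L_t(G))\ge n-(t-1)$ by Theorem~\ref{hochster}.
\end{proof}

\section{Higher Independence Complexes and Bounded Components}\label{sec comp}

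In this section, we adapt the argument to $\Ind_3(G)$, whose faces are the sets inducing a graph of maximum degree at most one. The middle vertex of a path on three vertices is not simplicial, and we compensate for this by giving less weight to faces with more edges. We begin by describing the non-faces that matter. For $\sigma\notin\Ind_3(G)$, call $b\in\sigma$ \emph{removable} if $\sigma\setminus b\in\Ind_3(G)$.

\begin{lemma}\label{removable}
Let $\sigma\notin\Ind_3(G)$, and let $Z$ be a component of $G[\sigma]$ with at least three vertices. Then all removable vertices lie in $Z$. If there are at least two of them, then either $Z$ has three vertices, or $Z$ is a path on four vertices and the removable vertices are its two inner vertices.
\end{lemma}

\begin{proof}
A removable vertex lies in every connected $3$-subset of $\sigma$, which proves the first assertion. Suppose that $a\ne b$ are removable and that $Z$ has at least four vertices. Any other vertex $v$ of $Z$ lies in a connected $3$-set, and this set must be $\{a,b,v\}$. In particular, $v$ is adjacent to $a$ or to $b$. Since $\sigma\setminus b$ and $\sigma\setminus a$ are faces, each of $a,b$ has at most one neighbour in $\sigma\setminus\{a,b\}$. So $Z$ has exactly two other vertices: a vertex $a'$ adjacent to $a$ but not to $b$, and a vertex $b'$ adjacent to $b$ but not to $a$. As $\{a,b,a'\}$ is connected, $ab$ is an edge. As $\sigma\setminus b$ is a face, $a'b'$ is not an edge. Finally, the connected sets $\{a,b,b'\}$ and $\{a,b,a'\}$ show that neither $a'$ nor $b'$ is removable.
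\end{proof}

\noindent\textbf{Notation:} Put $\lambda=8/3$. For distinct $a,b\in\sigma$, let $m_\sigma(a,b)=|N(a)\cap N(b)\cap\sigma|$, and let $\varepsilon(a,b)$ be $1$ if $ab$ is an edge and $0$ otherwise. Define a quadratic form in real variables $(x_b)_{b\in\sigma}$ by
\[
q_\sigma(x)=\sum_{b\in\sigma}\Big(\frac54 d_\sigma(b)-1\Big)\lambda^{d_\sigma(b)}x_b^2+\sum_{a\ne b}\Big(\frac53m_\sigma(a,b)-1\Big)\lambda^{\varepsilon(a,b)}x_ax_b .
\]

\begin{lemma}\label{form}
We have $q_\sigma(x)\ge0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\sigma\in\Ind_3(G)$ and $\sum_{b\in\sigma}x_b=0$;
\item[(ii)] $\sigma\notin\Ind_3(G)$ and $x_b=0$ for every $b$ that is not removable.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $x_b^2$ is $-1$, $2/3$ or $32/3$ when $d_\sigma(b)$ is $0$, $1$ or $2$, respectively. It is positive whenever $d_\sigma(b)\ge1$.

(i) Here all degrees in $G[\sigma]$ are at most one, and $m_\sigma$ vanishes. Therefore,
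\[
q_\sigma(x)=q_\sigma(x)+\Big(\sum_{b\in\sigma}x_b\Big)^2=\frac53\sum_{\{a,b\}\in E(G[\sigma])}(x_a-x_b)^2\ge0.
\]

(ii) Let $Z$ be as in Lemma~\ref{removable}. Removable vertices have positive degree in $G[\sigma]$, so the assertion is clear if there is at most one of them. Otherwise there are three cases.

\smallskip
\noindent\textbf{Case I.} $Z$ is a path with ends $a,b$ and middle vertex $v$. Then
\[
q_\sigma(x)=\frac23(x_a+x_b)^2-\frac{16}3(x_a+x_b)x_v+\frac{32}3x_v^2=\frac23(x_a+x_b-4x_v)^2.
\]

\noindent\textbf{Case II.} $Z$ is a triangle on $a,b,v$. Then
\[
q_\sigma(x)=\frac{16}9(x_a+x_b+x_v)^2+\frac{80}9(x_a^2+x_b^2+x_v^2).
\]

\noindent\textbf{Case III.} $Z$ is a path on four vertices with inner vertices $a,b$. Then
\[
q_\sigma(x)=\frac{32}3(x_a^2+x_b^2)-\frac{16}3x_ax_b=8(x_a^2+x_b^2)+\frac83(x_a-x_b)^2.
\]
All three expressions are nonnegative.
\end{proof}

\begin{theorem}\label{ind homology}
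Let $k\ge1$, and let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$. If $\rH_{k-1}(\Ind_3(G);\RR)\ne0$, then $4n\le5k\Delta$.
\end{theorem}

\begin{proof}
Put $V=V(G)$ and $\mu(A)=\lambda^{-e(A)}$ for all $A\subseteq V$. Take $\varphi$ from Lemma~\ref{hodge} with $\Gamma=\Ind_3(G)$, and let $z=\mu\varphi$. The numbers $\pi(F)=\mu(F)\varphi(F)^2$ add up to $1$ and vanish unless $F$ is a face. In a face $F$, exactly $2e(F)$ vertices have degree one and the others are isolated. Put $h=\sum_F2e(F)\pi(F)$.

For distinct $a,b\in\sigma$ we have $e(\sigma\setminus a)+e(\sigma\setminus b)-e(\sigma\setminus\{a,b\})=e(\sigma)-\varepsilon(a,b)$. For $b\in F$ we have $e(F)-e(F\setminus b)=d_F(b)$. Hence
\[
\frac{z_\sigma(a)z_\sigma(b)}{\mu(\sigma\setminus\{a,b\})}=\mu(\sigma)\lambda^{\varepsilon(a,b)}\varphi_\sigma(a)\varphi_\sigma(b)
\qquad\text{and}\qquad
\frac{z(F)^2}{\mu(F\setminus b)}=\pi(F)\lambda^{-d_F(b)}.
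\]
Since $z$ is a cycle, Lemma~\ref{koszul} with $N=V$ and $w=1/\mu$ gives
\begin{equation}\label{eqA}
\sum_\sigma\mu(\sigma)\sum_{a\ne b}\lambda^{\varepsilon(a,b)}\varphi_\sigma(a)\varphi_\sigma(b)=\sum_F\pi(F)\sum_{b\in F}\lambda^{-d_F(b)}=k-\frac58h.
\end{equation}
Next, apply Lemma~\ref{koszul} with $N=N(v)$, taking $w(\rho)=1/\mu(\rho)$ if $v\in\rho$ and $w(\rho)=0$ otherwise. Summing over $v\in V$ gives
\begin{equation}\label{eqB}
\sum_\sigma\mu(\sigma)\sum_{a\ne b}m_\sigma(a,b)\lambda^{\varepsilon(a,b)}\varphi_\sigma(a)\varphi_\sigma(b)\le\sum_F\pi(F)\sum_{b\in F}d_F(b)\lambda^{-d_F(b)}=\frac38h.
\end{equation}
Moreover, $\mu(\sigma)\lambda^{d_\sigma(b)}\varphi_\sigma(b)^2=\pi(\sigma\setminus b)$, and at most $k\Delta-2e(F)$ edges join $F$ to $V\setminus F$. Thus
\begin{equation}\label{eqC}
\begin{aligned}
\sum_\sigma\mu(\sigma)\sum_{b\in\sigma}\Big(\frac54d_\sigma(b)-1\Big)\lambda^{d_\sigma(b)}\varphi_\sigma(b)^2
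&=\sum_F\pi(F)\sum_{b\notin F}\Big(\frac54d_F(b)-1\Big)\\
&\le\frac54(k\Delta-h)-(n-k).
\end{aligned}
\end{equation}
Add $5/3$ times \eqref{eqB} to \eqref{eqC} and subtract \eqref{eqA}. The terms involving $h$ cancel, and we are left with
\[
\sum_\sigma\mu(\sigma)\,q_\sigma(\varphi_\sigma)\le\frac54k\Delta-n.
\]
By Lemma~\ref{hodge}(i) and (iii), each vector $\varphi_\sigma$ satisfies one of the hypotheses of Lemma~\ref{form}. So the left-hand side is nonnegative, and the theorem follows.
\end{proof}

\begin{corollary}\label{ind pd}
Let $\K$ have characteristic zero, and let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge 1$. Then
\[
\pd(R/J_3(G))\le n\left(1-\frac4{5\Delta}\right).
\]
If $\Delta$ is even, then equality is attained, both here and in Theorem~\ref{ind homology}.
\end{corollary}

\begin{proof}
The inequality follows from Theorem~\ref{ind homology} and Lemma~\ref{transfer}(ii). For even $\Delta$, let $G$ consist of independent sets $U_i$ $(i\in\mathbb Z/5)$ of size $\Delta/2$, with $U_i$ completely joined to $U_{i+1}$. Thus $n=5\Delta/2$. Define a $1$-cochain by $f(u,v)=g(j-i)$ for $u\in U_i$ and $v\in U_j$, where $g(0)=0$, $g(\pm1)=\pm2$ and $g(\pm2)=\mp1$.

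A $3$-element face of $\Ind_3(G)$ either has two vertices in one class or meets classes $U_i,U_{i+1},U_{i+3}$. In both cases $f$ vanishes on its boundary, so $f$ is a cocycle. All pairs are faces, and $f$ takes the value $5$ on the $1$-cycle formed by one vertex from each of $U_0,U_1,U_2$. Hence $\rH_1(\Ind_3(G);\K)\ne0$. This gives equality in Theorem~\ref{ind homology} with $k=2$, and $\pd(R/J_3(G))\ge n-2$ by Theorem~\ref{hochster}.
\end{proof}

We now return to transversals. The lower bound below uses the fact that three edges on five vertices cannot be pairwise disjoint.

\begin{theorem}\label{components}
For every $\Delta\ge 6$,
\[
\Delta+\left\lceil \frac{\lfloor \Delta/6\rfloor}{4}\right\rceil\le p(\Delta,2)\le \left\lceil\frac{5\Delta}{4}\right\rceil.
\]
\end{theorem}

\begin{proof}
The upper bound, which holds for all $\Delta\ge1$, follows from Theorem~\ref{ind homology} and Lemma~\ref{transfer}(i).

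For the lower bound, put $s=\lfloor\Delta/6\rfloor\ge1$. We build a graph $H$ with five parts $A_0,A_1,A_2,B_1,B_2$, reading the indices of the $A_i$ modulo $3$. Let $|B_1|=|B_2|=\Delta-s$, and let $A_i=A_i'\sqcup A_i''$, where
\[
|A_i'|=s,\qquad |A_i''|\le\Delta-2s,\qquad |A_0''|+|A_1''|+|A_2''|=2\Delta.
\]
Such sizes exist because $3(\Delta-2s)\ge2\Delta$. Split $A_0''\cup A_1''\cup A_2''$ into two sets $Y_1,Y_2$ of size $\Delta$. Join $Y_j$ completely to $B_j$ for $j=1,2$, and join $A_i'$ completely to $A_{i+1}$ for $i=0,1,2$. A vertex of $B_j$ has degree $\Delta$. A vertex of $A_i''$ has degree $(\Delta-s)+s=\Delta$, and a vertex of $A_i'$ has degree $|A_{i+1}|+s\le\Delta$.

Let $\{a_0,a_1,a_2,b_1,b_2\}$ be a transversal. Assign to $i$ the edge $a_ia_{i+1}$ if $a_i\in A_i'$, and the edge $a_ib_j$ if $a_i\in Y_j$. These three edges are distinct, so two of them share a vertex. Hence every transversal has a component with at least three vertices.

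The graph $H$ has $4\Delta+s$ vertices. Let $p=\Delta+\lceil s/4\rceil-1$. All five parts have size less than $\Delta\le p$, so the $p$-deficiency is $5p-(4\Delta+s)$. This is less than $p$, since $4p<4\Delta+s$. Now Lemma~\ref{amplify}, applied to the class of graphs of maximum degree at most one, gives $p(\Delta,2)\ge p+1$.
\end{proof}

No such example exists among chordal graphs.

\begin{theorem}\label{chordal}
Let $\Delta\ge2$ and $r\ge2$. Every chordal graph of maximum degree at most $\Delta$, partitioned into parts of size at least $\Delta$, has a transversal whose components have at most $r$ vertices. Parts of size $\Delta-1$ do not suffice, even for forests.
\end{theorem}

\begin{proof}
Let $H$ be a chordal graph with $n$ vertices and maximum degree at most $\Delta$, and suppose that $\rH_{k-1}(\Ind_{r+1}(H);\RR)\ne0$. Theorems~\ref{hochster} and~\ref{drs}, with $\K=\RR$, give $n-k\le\bight(J_{r+1}(H))$. So $\Ind_{r+1}(H)$ has a maximal face $M$ with $|M|\le k$.

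Let $M_0$ be the set of isolated vertices of $H[M]$, and let $M_1=M\setminus M_0$. At most $\Delta|M_1|$ vertices have a neighbour in $M_1$, and these include all of $M_1$. If $b\notin M$ has no neighbour in $M_1$, then by maximality it has at least $r\ge2$ neighbours in $M_0$. There are at most $\Delta|M_0|/2$ such vertices. Therefore,
\[
n\le\Delta|M_1|+|M_0|+\frac{\Delta}{2}|M_0|\le\Delta|M|\le\Delta k.
\]
Induced subgraphs of chordal graphs are chordal, so Lemma~\ref{transfer}(i) with $c=\Delta$ proves the first assertion.

The second assertion follows from the usual tree example. Start with one part of $\Delta-1$ roots, at depth $0$. Give each vertex of depth less than $r$ exactly $\Delta-1$ children, which form a new part. This forest has maximum degree at most $\Delta$, and each of its transversals contains a path on $r+1$ vertices.
\end{proof}

\section{Concluding Remarks}\label{sec remarks}

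Theorem~\ref{main} proves the conjecture of Szab\'o and Tardos, but it leaves two possible values for $p(\Delta,K_t)$ in the residue classes of Remark~\ref{rounding}. One such case is $\Delta=2t-3$ with $t\ge3$, where the bound of Loh and Sudakov shows that the smaller value, $2$, is correct. For triangles, the first case that we cannot decide is $p(7,K_3)\in\{5,6\}$.

\begin{question}
Is the lower bound in Theorem~\ref{main} an equality for all $\Delta\ge t-1$?
\end{question}

By Corollary~\ref{ind pd}, the constant $5/4$ cannot be improved in Theorem~\ref{ind homology}. It need not be the right constant for transversals: the $5$-cycle is extremal for that theorem, and yet $p(2,2)=2$. Our lower bound construction is specific to $r=2$.

\begin{question}
How does $p(\Delta,2)/\Delta$ behave as $\Delta\to\infty$? Is there an $r$ such that $p(\Delta,r)=\Delta$ for every $\Delta\ge2$?
\end{question}

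Finally, Lemmas~\ref{hodge} and~\ref{koszul} use positivity, so our vanishing theorems concern real homology. This is enough for transversals, but it restricts the algebraic consequences to characteristic zero.

\begin{question}
Do Corollaries~\ref{clique pd} and~\ref{ind pd} hold over every field?
\end{question}

\end{document}
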